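\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\midn}{\binom{n}{\lfloor n/2\rfloor}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}

\begin{document}
\title{Intersecting Sperner families in several parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine asymptotically the largest size of a two-part intersecting, two-part Sperner family, a problem introduced by P.~L.~Erd\H{o}s, Gerbner, Lemons, Mubayi, Palmer, and Patk\'os (2012). For every partition of an $n$-element set into two parts, the answer is $(1-o(1))\midn$, so the bound of Katona (1966) and Kleitman (1965) is asymptotically attained. More generally, for fixed $k$ and $t$, the largest size of a $k$-part Sperner family is asymptotically unchanged if the family must also be $k$-part $t$-intersecting. The proof combines majority tests on small blocks with edge colourings of hypergraphs.
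\end{abstract}

\section{Introduction}
Two of the oldest conditions studied in extremal set theory are that no member of a family contains another, and that every two members meet. Sperner~\cite{Spe28} proved in 1928 that a family of subsets of $[n]=\{1,\dots,n\}$ satisfying the first has at most $\midn$ members. Forty years later, Milner~\cite{Mil68} combined the two conditions. He showed that an antichain in which every two members share at least $t$ elements has size at most $\binom{n}{\lceil (n+t)/2\rceil}$. A single level just above the middle attains this bound, and so for fixed $t$ the intersection condition has asymptotically no cost.

Meanwhile, work on the Littlewood--Offord problem had revealed that Sperner's hypothesis can be weakened considerably. Fix a partition $[n]=X_1\cup\dots\cup X_k$ and write $n_i=\abs{X_i}$. Let us call two \emph{distinct} subsets of $[n]$ \emph{$i$-neighbours} if they agree outside $X_i$. A family $F\subseteq 2^{[n]}$ is \emph{$k$-part Sperner} if, for every $i$, no two $i$-neighbours in $F$ are comparable. We write $S(n_1,\dots,n_k)$ for the largest size of such a family. Katona~\cite{Kat66} and Kleitman~\cite{Kle65} independently found its value for two parts.

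\begin{theorem}[Katona (1966), Kleitman (1965)]\label{thm:KK}
If $n_1+n_2=n$, then $S(n_1,n_2)=\midn$.
\end{theorem}

\noindent
With three or more parts there can be larger families. Griggs, Odlyzko, and Shearer~\cite{GOS86} showed that the maximum of $S(n_1,\dots,n_k)$ over all partitions is $(d_k+o(1))\midn$, for constants $d_k$ that satisfy $d_k\sim\sqrt{\pi k/(4\ln k)}$ as $k\to\infty$.

Does Milner's theorem have a counterpart in this setting? Say that $F$ is \emph{$k$-part $t$-intersecting} if, for every $i$, any two $i$-neighbours $A$ and $A'$ in $F$ satisfy
\[
\abs{A\cap A'\cap X_i}\ge t.
\]
We omit $t$ when it equals $1$. Let $I_t(n_1,\dots,n_k)$ be the largest size of a family that is both $k$-part Sperner and $k$-part $t$-intersecting.

The problem of finding $I_1(n_1,n_2)$ was introduced by P.~L.~Erd\H{o}s, Gerbner, Lemons, Mubayi, Palmer, and Patk\'os~\cite{EGL12}. They showed that the upper bound supplied by Theorem~\ref{thm:KK} is asymptotically attained if $n_1=o(\sqrt n)$. For equal parts, they constructed families of size $c\midn$ with a constant $c>2/3$. To our knowledge, the gap between this construction and the upper bound has remained open.

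It is easy to see where the difficulty lies. Suppose that $n_1=n_2$. The intersection condition holds automatically if every member of $F$ contains more than half of each part, but a two-part Sperner family of this kind has at most $(1/2+o(1))\midn$ members. Levels below the middle of the parts must therefore be used. On the other hand, by the theorem of Erd\H{o}s, Ko, and Rado~\cite{EKR61}, an intersecting family contains at most half of such a level. The usual constructions, which pair whole levels of $X_1$ with whole levels of $X_2$, are thus of no help there.

Our approach is to let the pairing of levels depend on the set. We group the levels into bands, each having some levels below the middle and equally many above it. Once the trace of a set outside $X_i$ is fixed, its trace on $X_i$ may lie in a lower level only if it holds the majority of a certain small block, and in an upper level only if it does not. The lower traces then meet each other, and none is contained in an upper trace. Different levels of the other parts consult different blocks. For most outcomes of these majority tests, the levels can still be matched almost perfectly. We thereby solve the problem asymptotically, for every partition and every fixed number of parts.

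\begin{theorem}\label{thm:main}
Fix positive integers $k$ and $t$. As $n\to\infty$,
\[
I_t(n_1,\dots,n_k)=(1-o(1))\,S(n_1,\dots,n_k),
\]
uniformly over all $n_1,\dots,n_k$ with sum $n$. In particular, uniformly over all partitions into two parts,
\[
I_t(n_1,n_2)=(1-o(1))\midn.
\]
\end{theorem}

\noindent
The second statement follows from the first by Theorem~\ref{thm:KK}. For $k\ge3$, we deduce that the maximum of $I_t(n_1,\dots,n_k)$ over all partitions is $(d_k+o(1))\midn$, with the same constants $d_k$ as above. The proof does not require knowing these constants.

\section{Proof of Theorem~\ref{thm:main}}
We use one outside result, the edge-colouring theorem of Pippenger and Spencer~\cite{PiSp89}, in a form that follows from the work of Kahn~\cite{Kah96}. Hypergraphs may have repeated edges, which are counted with multiplicity.

\begin{theorem}[Pippenger and Spencer (1989), Kahn (1996)]\label{thm:PS}
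For every positive integer $k$ and every $\eps>0$ there is $\delta>0$ such that the following holds. Suppose that in a finite $k$-uniform hypergraph every vertex lies in at most $D$ edges, and every two distinct vertices lie together in at most $\delta D$ edges. Then the edges can be partitioned into at most $(1+\eps)D$ matchings.
\end{theorem}

In a product of $k$ sets, we call the elements \emph{cells}. A \emph{line in direction $i$} is obtained by fixing all coordinates but the $i$th. A \emph{transversal} is a set of cells that meets every line at most once. A multiset of cells defines a $k$-uniform hypergraph: the vertices are lines, and each cell gives the edge formed by the $k$ lines through it. The matchings of this hypergraph are transversals, and two distinct lines share at most one cell. Hence Theorem~\ref{thm:PS} has the following consequence.
\begin{quote}
$(*)$\quad If a finite multiset of cells has at most $D$ members on each line, and no cell has multiplicity greater than $\delta D$, then it can be partitioned into at most $(1+\eps)D$ transversals.
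\end{quote}

We begin with the case in which all parts are large. The extra families in the next statement will allow us to deal with bounded parts afterwards.

\begin{proposition}\label{prop:large}
Fix positive integers $k,t,R$ and a real number $\eps\in(0,1/6)$. If $\min_i n_i$ is large enough, then there are $R$ pairwise disjoint families of subsets of $[n]$, each of which is $k$-part Sperner, $k$-part $t$-intersecting, and of size at least $(1-6\eps)\,S(n_1,\dots,n_k)$.
\end{proposition}

\begin{proof}
Assume that $n_1$ is the largest of the $n_i$, and put $s=2^{-n}S(n_1,\dots,n_k)$. Let $\delta$ be given by Theorem~\ref{thm:PS}. We shall choose constants $L$, $U$ and $b$ that depend only on $k$, $t$ and $\eps$. Asymptotic notation refers to $\min_i n_i\to\infty$, with all constants fixed.

\medskip\noindent
\emph{Step 1: transversals with prescribed signs.}
Let $Q=(\{-,+\}\times[L])^k$, so that each coordinate of a cell of $Q$ carries a sign. A \emph{signing} $\sigma$ assigns a sign to every line of $Q$. A cell $q$ is \emph{compatible} with $\sigma$ if, for every $i$, the sign of $q_i$ is the sign of the line through $q$ in direction $i$. Let $T_\sigma$ be a largest transversal of compatible cells. We claim that if $L$ is large enough and $\sigma$ is uniformly random, then
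\begin{equation}\label{eq:local}
\E\abs{T_\sigma}\ge\frac{1-\eps}{(1+\eps)^2}\,(2L)^{k-1}.
\end{equation}

Each cell is compatible with probability $2^{-k}$, so the expected number of compatible cells is $L^k$. Put $D=(1+\eps)2^{1-k}L$, and discard every compatible cell that lies on a line with more than $D$ compatible cells.

Condition on a cell $q$ being compatible, and let $\ell$ be the line through $q$ in direction $i$. There are $L-1$ other cells on $\ell$ whose $i$th coordinate has sign $\sigma(\ell)$. The compatibility of each is decided by its other $k-1$ lines. These lines are all distinct, and none of them passes through $q$. So the number of compatible cells on $\ell$ is distributed as $1+\mathrm{Bin}(L-1,2^{1-k})$. By the law of large numbers, we can fix $L$ so large that $q$ is discarded with conditional probability at most $\eps$, and also $\delta D\ge1$.

The expected number of remaining cells is then at least $(1-\eps)L^k$. By $(*)$, they split into at most $(1+\eps)D$ transversals. This gives~\eqref{eq:local}.

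\medskip\noindent
\emph{Step 2: a heavy transversal of levels.}
For $a\in\mathbb Z$ let $w_i(a)=2^{-n_i}\binom{n_i}{a}$, and give each cell $c\in\mathbb Z^k$ the weight $w(c)=\prod_i w_i(c_i)$. The weight of a set of cells is the sum of their weights.

We first recall the standard reduction of $k$-part Sperner families to transversals; see P.~L.~Erd\H{o}s and Katona~\cite{ErKa86} and Griggs, Odlyzko, and Shearer~\cite{GOS86}. Take a largest $k$-part Sperner family $F$, and order each $X_i$ independently and uniformly at random. For a cell $c$ with $0\le c_i\le n_i$ for all $i$, let $A_c$ consist of the first $c_i$ elements of each $X_i$. The set $\{c:A_c\in F\}$ is a transversal, and its expected weight is $2^{-n}\abs F$. So there is a transversal $T$ with $w(T)\ge s$.

Let $T_0$ consist of those $c\in T$ for which $\abs{c_i-n_i/2}\le n_i^{2/3}$ for all $i$. By Hoeffding's inequality,
\[
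\eta_i:=\sum_{\abs{a-n_i/2}>n_i^{2/3}}w_i(a)\le2\exp\bigl(-2n_i^{1/3}\bigr).
\]
As $T$ has at most one cell on each line in direction $1$, and $\max_a w_1(a)\le n_1^{-1/2}$, we have
\[
w(T\setminus T_0)\le\eta_1+n_1^{-1/2}\sum_{i\ge2}\eta_i=o(n^{-1/2}),
\]
where we used $n_1\ge n/k$. The middle level of $2^{[n]}$ is $k$-part Sperner, so $s=\Omega(n^{-1/2})$. Therefore
\begin{equation}\label{eq:central}
w(T_0)\ge(1-o(1))\,s.
\end{equation}

We shall also use the following fact, which comes from $w_i(a)=w_i(n_i-a)$ and $w_i(a+1)/w_i(a)=(n_i-a)/(a+1)$. If $\abs{a-n_i/2}=O(n_i^{2/3})$, then
\begin{equation}\label{eq:flat}
\abs{a'-n_i/2}=\abs{a-n_i/2}+O(1)\quad\text{implies}\quad w_i(a')=(1+o(1))\,w_i(a).
\end{equation}

\medskip\noindent
\emph{Step 3: a heavy transversal of bands.}
Let $h_i=\lfloor n_i/2\rfloor$. For an integer $j\ge0$, the $j$th \emph{band} of $X_i$ consists of the $L$ lower levels and $L$ upper levels
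\[
\beta_{i,j}(-,a)=h_i-jL-a\quad\text{and}\quad\beta_{i,j}(+,a)=h_i+(j+1)L+t+a\qquad(a\in[L]).
\]
Distinct bands of $X_i$ are disjoint. Within a band, the sum of an upper level and any level is at least
\begin{equation}\label{eq:sum}
\beta_{i,j}(+,1)+\beta_{i,j}(-,L)=2h_i+t+1\ge n_i+t.
\end{equation}
For $J=(j_1,\dots,j_k)\in\mathbb Z_{\ge0}^k$ and $q\in Q$, write
\[
\beta_J(q)=\bigl(\beta_{1,j_1}(q_1),\dots,\beta_{k,j_k}(q_k)\bigr)\quad\text{and}\quad W(J)=\prod_{i=1}^k w_i(h_i-j_iL).
\]
We claim that there is a transversal $\J\subseteq\mathbb Z_{\ge0}^k$, all of whose members satisfy $j_i=O(n_i^{2/3})$ for every $i$, such that
\begin{equation}\label{eq:bands}
\sum_{J\in\J}W(J)\ge\frac{(1-o(1))\,s}{(1+\eps)(2L)^{k-1}}.
\end{equation}

Set $U=\lceil1/\delta\rceil$. For each $c\in T_0$ and each $u\in\{0,\dots,UL-1\}^k$, form the cell $J(c,u)$ with coordinates
\[
j_i=\left\lfloor\frac{\abs{c_i-h_i}+u_i}{L}\right\rfloor .
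\]
By~\eqref{eq:flat}, we have $W(J(c,u))=(1+o(1))w(c)$. So by~\eqref{eq:central}, the multiset of all these cells has total $W$-weight at least $(1-o(1))(UL)^ks$.

Consider a line in direction $i$, and count the pairs $(c,u)$ with $J(c,u)$ on it. Once $u$ is chosen, each coordinate of $c$ other than the $i$th has at most $2L$ possible values. These coordinates determine $c$, because $T_0$ is a transversal. The line therefore carries at most
\[
D'=(UL)^k(2L)^{k-1}
\]
members of the multiset.

Now count the pairs that give one particular cell. There are at most $(UL)^{k-1}(2L)^{k-1}$ choices for $u_2,\dots,u_k$ and $c_2,\dots,c_k$. They determine $c_1$, after which $u_1$ has at most $L$ possible values. So each multiplicity is at most $D'/U\le\delta D'$. By $(*)$, the multiset splits into at most $(1+\eps)D'$ transversals, and the heaviest of them satisfies~\eqref{eq:bands}.

\medskip\noindent
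\emph{Step 4: the families.}
For every $i$ and every line $\ell$ of $Q$ in direction $i$, choose a block $Y_\ell\subseteq X_i$ of odd size $b$, all blocks being pairwise disjoint. Let $Y$ be their union. A set $A\subseteq[n]$ defines a signing $\sigma_A$ by
\[
\sigma_A(\ell)=
\begin{cases}
- &\text{if }\abs{A\cap Y_\ell}>b/2,\\
+ &\text{if }\abs{A\cap Y_\ell}<b/2.
\end{cases}
\]
Call $A$ \emph{decisive} if $\abs{A\cap Y_\ell}$ differs from $b/2$ by at least $L+t$ for every $\ell$. The number of blocks does not depend on $b$. We can thus fix $b$ so large that a uniformly random subset of $Y$ is decisive with probability at least $1-\eps$. Complementing a set within one block preserves decisiveness and changes exactly one sign. Hence the signing of a uniformly random decisive subset of $Y$ is uniformly distributed.

For $r\in\{0,\dots,R-1\}$, let $F_r$ be the family of all decisive sets $A\subseteq[n]$ such that
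\begin{equation}\label{eq:def}
\bigl(\abs{A\cap X_1}-r,\abs{A\cap X_2},\dots,\abs{A\cap X_k}\bigr)=\beta_J(q)\quad\text{for some }J\in\J\text{ and }q\in T_{\sigma_A}.
\end{equation}
Note that the $i$th coordinate of $\beta_J(q)$ determines both $j_i$ and $q_i$.

Let $A$ and $A'$ be $i$-neighbours in $F_r$, with corresponding pairs $(J,q)$ and $(J',q')$. The cells $J$ and $J'$ agree outside coordinate $i$, so $J=J'$, since $\J$ is a transversal. The cells $q$ and $q'$ also agree outside coordinate $i$, so they lie on a common line $\ell$ in direction $i$. By compatibility, $q_i$ has sign $\sigma_A(\ell)$ and $q'_i$ has sign $\sigma_{A'}(\ell)$.

We check the intersection condition first. If both signs are negative, then $A$ and $A'$ each contain at least $b/2+t$ elements of $Y_\ell$, so they share at least $t$ elements of $X_i$. Otherwise, \eqref{eq:sum} gives $\abs{A\cap X_i}+\abs{A'\cap X_i}\ge n_i+t$, and the same conclusion holds.

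For the Sperner condition, suppose that $A\subsetneq A'$, so that $q_i\ne q'_i$. If the two signs are equal, then $\abs{A'\setminus A}<L$. Since $A$ is decisive, it follows that $\sigma_A=\sigma_{A'}$. The transversal $T_{\sigma_A}$ then has two cells on $\ell$, which is impossible. If the signs differ, then $\sigma_A(\ell)=-$ and $\sigma_{A'}(\ell)=+$, because $A$ is the smaller set. This means that $\abs{A\cap Y_\ell}>b/2>\abs{A'\cap Y_\ell}$, contrary to $A\subseteq A'$.

The families are pairwise disjoint. Indeed, let $A\in F_r\cap F_{r'}$, with corresponding pairs $(J,q)$ and $(J',q')$. These agree outside the first coordinate. As $\J$ and $T_{\sigma_A}$ are transversals, we get $J=J'$ and $q=q'$. Then $r=r'$ by~\eqref{eq:def}.

It remains to estimate $\abs{F_r}$. Fix $J\in\J$ and $q\in Q$, and consider all sets whose sizes in the $k$ parts satisfy the equation in~\eqref{eq:def}. By~\eqref{eq:flat}, there are $(1+o(1))2^nW(J)$ of them. Each has $(1/2+o(1))n_i$ elements in $X_i$, and $\abs Y$ is a constant. So every subset of $Y$ is the trace of a proportion $(1+o(1))2^{-\abs Y}$ of these sets. The proportion that belong to $F_r$ is therefore at least $(1-o(1))(1-\eps)\Pr(q\in T_\sigma)$, where $\sigma$ is a uniformly random signing. These estimates are uniform in $J$ and $q$. Summing, and applying~\eqref{eq:local} and~\eqref{eq:bands}, we obtain
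\[
\frac{\abs{F_r}}{2^n}\ge(1-o(1))(1-\eps)\,\E\abs{T_\sigma}\sum_{J\in\J}W(J)\ge(1-o(1))\frac{(1-\eps)^2}{(1+\eps)^3}\,s.
\]
Since $(1-\eps)^2(1+\eps)^{-3}\ge1-5\eps$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $I_t\le S$. If the theorem fails, then for some $\eps\in(0,1/6)$ there is a sequence of partitions with $n\to\infty$ along which $I_t<(1-6\eps)S$. After passing to a subsequence and renumbering the parts, we may assume that $n_1,\dots,n_p$ tend to infinity, where $p\ge1$, and that $n_{p+1},\dots,n_k$ are constant. Let $Z=X_{p+1}\cup\dots\cup X_k$ and $R=2^{\abs Z}$.

In a $k$-part Sperner family, the members with a given trace on $Z$ form a $p$-part Sperner family on $[n]\setminus Z$. Hence
\[
S(n_1,\dots,n_k)\le R\cdot S(n_1,\dots,n_p).
\]
Far enough along the sequence, Proposition~\ref{prop:large} applies to the first $p$ parts. Index the resulting $R$ families as $F_B$ with $B\subseteq Z$, and let
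\[
F=\{A\cup B: B\subseteq Z,\ A\in F_B\}.
\]
For $i>p$ there are no $i$-neighbours in $F$, because the families $F_B$ are pairwise disjoint. For $i\le p$, any two $i$-neighbours in $F$ come from the same $F_B$. Thus $F$ is $k$-part Sperner and $k$-part $t$-intersecting, and
\[
\abs F\ge(1-6\eps)\,R\cdot S(n_1,\dots,n_p)\ge(1-6\eps)\,S(n_1,\dots,n_k).
\]
This contradicts the choice of the sequence.
\end{proof}

\section*{Remarks}
For $k=2$, the hypergraphs in $(*)$ are bipartite multigraphs, so K\H{o}nig's edge-colouring theorem can take the place of Theorem~\ref{thm:PS}.

Our result is asymptotic, and the exact value of $I_1(n_1,n_2)$ remains unknown in general. The paper~\cite{EGL12} also considers two-part intersecting families with no Sperner condition. Our method does not address that problem, since it relies on assigning disjoint traces in one part to different levels of the other.

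\end{document}
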